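# Pesin's formula and weak pseudo-physical measures for $C^1$ diffeomorphisms without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catsigeras, Cerminara and Enrich proved that an invariant measure of a $C^1$ Anosov diffeomorphism satisfies Pesin's formula if and only if its ergodic components are weak pseudo-physical. We prove the "only if" part for every $C^1$ surface diffeomorphism, and in higher dimension for undominated two-dimensional centre bundles. It follows from a volume estimate for Bowen balls, which we show to be false for general $C^1$ diffeomorphisms in dimension three. We also prove the full equivalence, with an exact large deviation rate, on an open dense subset of the diffeomorphisms away from homoclinic tangencies. The rate formula fails densely in the closure of the tangencies.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$. Put $\sigma_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$, and let $B_n(x,\delta)$ denote the Bowen ball. For an invariant probability $\mu$ define
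$$\overline a(\mu)=\inf_U\limsup_{n\to\infty}\frac1n\log \mathrm{Leb}\{x:\sigma_n(x)\in U\},$$
where $U$ ranges over weak* neighbourhoods of $\mu$. Define $\underline a(\mu)$ likewise with $\liminf$. The measure $\mu$ is *weak pseudo-physical* if $\overline a(\mu)=0$.

Let $h(\mu)$ be the entropy and $\chi^+(\mu)$ the integrated sum of the positive Lyapunov exponents. Ruelle's inequality is $h\le\chi^+$, and *Pesin's formula* is the equality. Both sides are integrals over the ergodic decomposition. So $\mu$ satisfies Pesin's formula if and only if almost all its ergodic components do.

### Known results

Let $f$ be $C^1$ Anosov. The main theorem of [CCE] says that weak pseudo-physical measures satisfy Pesin's formula. It also says that a measure satisfies the formula if and only if almost all its ergodic components are weak pseudo-physical. The "only if" part is the new direction there. It comes from the identity
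$$\overline a(\mu)=h(\mu)-\chi^+(\mu)\qquad\text{for ergodic }\mu. \tag{1}$$

Beyond Anosov systems, the best results I know are these.

- For $C^2$ diffeomorphisms, Young [Y] obtained large deviation lower bounds of the form $h-\chi^+$, using Pesin theory.
- In class $C^1$, Yang and Zang [YZ] proved the corresponding volume lower bound for Bowen balls when a dominated splitting separates the negative exponents from the others.
- The upper bound in (1) holds under a global splitting of that kind [CCE2]. See [CYZ] for attractors.
- Ergodic measures satisfying Pesin's formula exist on $C^1$ partially hyperbolic attractors whose centre is one-dimensional [CYZ], or has a dominated splitting into lines [Bu, Theorem 12].

Recent $C^1$ work on entropy formulas assumes domination [GTY], or a continuous invariant splitting with asymptotic hyperbolicity [BLT]. Without such hypotheses Pesin theory is unavailable: hyperbolic measures can have trivial stable and unstable manifolds [BCS].

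### New results

Bundles in a splitting are allowed to be zero.

**Theorem A.** *Let $\mu$ be ergodic. Suppose $\operatorname{supp}\mu$ has a dominated splitting $E^-\oplus E^c\oplus E^+$ with $\dim E^c\le2$, such that the exponents of $\mu$ are $\le0$ on $E^-$ and $\ge0$ on $E^+$. Then, for every $\delta>0$ and $\mu$-a.e. $x$,*
$$\liminf_{n\to\infty}\frac1n\log\mathrm{Leb}\,B_n(x,\delta)\ge-\chi^+(\mu). \tag{2}$$
*Moreover $\underline a(\mu)\ge h(\mu)-\chi^+(\mu)$.*

Nothing is assumed inside $E^c$. On a surface the hypothesis is empty: take $E^c=TM$.

**Corollary 1.** *Let $\mu$ be an invariant measure satisfying Pesin's formula. Almost all its ergodic components are weak pseudo-physical in each of the following cases:*

1. *$f$ is any $C^1$ surface diffeomorphism;*
2. *$d=3$ and $\operatorname{supp}\mu$ has some nontrivial dominated splitting;*
3. *$\operatorname{supp}\mu$ has a dominated splitting*
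$$E^s\oplus E_1\oplus\dots\oplus E_k\oplus E^u \tag{3}$$
*with $E^s$ uniformly contracted, $E^u$ uniformly expanded, and $\dim E_i\le2$.*

The method also extends Przytycki's inequality [P] on surfaces from $C^{1+\alpha}$ to $C^1$.

**Corollary 2.** *Every $C^1$ diffeomorphism of a closed surface satisfies*
$$h_{\rm top}(f)\le\max\Big\{0,\ \limsup_{n\to\infty}\frac1n\log\int\|Df^n\|\,d\mathrm{Leb}\Big\}.$$

The converse of Corollary 1 is false even for smooth maps: at the saddle of an attracting figure eight, the Dirac mass is physical and violates Pesin's formula.

For the full equivalence, let $\mathcal P$ be the set of diffeomorphisms for which every chain-recurrence class has a splitting (3) with all $\dim E_i=1$. Here $k\ge0$ may depend on the class. Let $\mathrm{HT}$ be the set of diffeomorphisms with a homoclinic tangency. By the main theorem of [CSY], $\mathcal P$ contains an open dense subset of $\mathrm{Diff}^1(M)\setminus\overline{\mathrm{HT}}$.

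**Theorem B.** *Let $f\in\mathcal P$.*

*(a) Every ergodic $\mu$ satisfies $\underline a(\mu)=\overline a(\mu)=h(\mu)-\chi^+(\mu)$.*

*(b) An invariant measure satisfies Pesin's formula if and only if almost all its ergodic components are weak pseudo-physical.*

*(c) Let $\Lambda$ be a chain-recurrence class, or $M$ itself, with a splitting (3) in which all $\dim E_i=1$. For every weak pseudo-physical measure on $\Lambda$, a positive-measure set of ergodic components satisfies Pesin's formula. If $k=0$, almost all do. In particular, $f$ has ergodic weak pseudo-physical measures.*

For Anosov $f$ this recovers the main theorem of [CCE]. When the splitting is global, (a) can be assembled from [CCE2] and [YZ]. For attractors, existence is due to [Bu]. Theorem B needs neither a global splitting nor an attractor.

The next theorem shows that both ranges of validity are essentially optimal.

**Theorem C.**

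*(a) The diffeomorphisms for which (1) fails are dense in $\overline{\mathrm{HT}}$. Hence the interior of the set of diffeomorphisms satisfying (1) is a dense subset of $\mathrm{Diff}^1(M)\setminus\overline{\mathrm{HT}}$.*

*(b) There is a $C^1$ diffeomorphism of $S^1\times S^2$ with an ergodic measure $\mu$ of entropy zero and exponents $L>0>-L$ such that $\overline a(\mu)\le-\frac98L$. So the lower bound $h-\chi^+$ fails in class $C^1$, and Theorem A is false for $\dim E^c=3$.*

The measure in C(b) does not satisfy Pesin's formula. I do not know whether the conclusion of Corollary 1 holds for all $C^1$ diffeomorphisms when $d\ge3$.

## 2. Preliminaries

For an invertible linear map $A$ with singular values $s_i$, put $m(A)=\|A^{-1}\|^{-1}$ and
$$\Phi(A)=\max_{k\ge0}\|{\wedge^k}A\|=\prod_i\max(1,s_i).$$
The function $\Phi$ is submultiplicative. For an invariant bundle $F$, let $\chi_F$ be the sum of the exponents along $F$, and $\chi_F^+$ the sum of the positive ones. By Oseledets' theorem, $\frac1N\log\Phi(Df^N|F)\to\chi_F^+$ in $L^1$ of any invariant measure.

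A continuous invariant splitting $T_\Lambda M=\bigoplus E_i$ over a compact invariant set is *dominated* if, for all large $N$,
$$\|Df^N|E_i(x)\|\le\tfrac14\,m(Df^N|E_j(x))\qquad(i<j,\ x\in\Lambda). \tag{4}$$
Merging adjacent bundles preserves domination. Terms involving a zero bundle are always omitted.

For $x\in\Lambda$ we use the chart $\phi_x=\exp_x\circ L_x$, where the linear map $L_x$ sends the $i$-th factor of $\mathbb R^d=\prod\mathbb R^{\dim E_i}$ isometrically onto $E_i(x)$. These charts are uniformly bi-Lipschitz on a fixed ball. Uniform continuity of $Df^N$ and of the splitting gives the following.

**Chart property.** Given $g=f^N$ and $\eta>0$, there is $\delta_0>0$ such that the following holds whenever $x,x'\in\Lambda$ and $d(gx,x')\le\delta_0$. On the $\delta_0$-ball, the derivative of $\phi_{x'}^{-1}g\phi_x$ is $\eta$-close to a constant block-diagonal matrix whose blocks have the singular values of $Dg|E_i(x)$.

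## 3. The lower bound

The following planar inequality replaces stable manifold theory. Its proof is a level-set argument in the spirit of the area bounds of Besicovitch and Gromov.

**Lemma 1.** *Let $c_j=(c_j^1,c_j^2)$, $0\le j\le n$, be $C^1$ diffeomorphisms from a surface $S$ onto $\mathbb R^2$, all vanishing at $p$. Let $B=\{\max_{j,a}|c_j^a|\le r\}$. Then*
$$\sum_{i\le j}\ \sum_{a,b}\int_B|dc_i^a\wedge dc_j^b|\ \ge\ r^2/4 .$$

*Proof.* The function $\rho=\max_{j,a}|c_j^a|$ is proper and locally Lipschitz. For $0<t<r$, the compact set $\{\rho=t\}$ separates $p$ from $\infty$ in the sphere $S\cup\{\infty\}$. A compact subset of the sphere that separates two points has a component that separates them [N, Chapter V]. Let $K$ be such a component.

Choose $j,b$ such that $|c_j^b|=t$ at some point of $K$. The curve $\{c_j^b=0\}$ joins $p$ to $\infty$, so it meets $K$. Hence $|c_j^b|$ takes every value in $[0,t]$ on $K$.

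So, for all $0<s<t<r$, one of the points $(t,\pm s)$ lies in one of the sets $(\rho,c_j^b)(B)$. The area formula gives
$$\sum_{j,b}\int_B|d\rho\wedge dc_j^b|\ge r^2/2 .$$
Wherever $\rho$ is differentiable, $d\rho=\pm dc_i^a$ for some $i,a$. Restricting to $i\le j$ loses at most a factor 2. ∎

Write points of $\mathbb R^d=\mathbb R^{d_-}\times\mathbb R^{d_c}\times\mathbb R^{d_+}$ as $y=(s,c,u)$, where $d_c\in\{0,2\}$. Put $|y|=\max(|s|,|c|,|u|)$, with Euclidean norms on the factors.

**Lemma 2.** *Let $A_l=\mathrm{diag}(A_l^-,A_l^c,A_l^+)$, $0\le l<n$, be invertible matrices whose blocks satisfy the inequalities (4). Let $G_l$ be $C^1$ diffeomorphisms of $\mathbb R^d$ fixing $0$, with $\|D(G_l^{\pm1})-A_l^{\pm1}\|\le\eta$. Assume $\eta$ is small in terms of $d$ and $\max_l\|A_l^{\pm1}\|$ only. Put $y_j=G_{j-1}\cdots G_0(y)$ and*
$$P=\prod_{l<n}2\max\{1,\|A_l^-\|,m(A_l^+)^{-1}\}.$$
*Then, for some $\kappa_d>0$ depending only on $d$, the set $B=\{y:|y_j|\le4r\text{ for }0\le j\le n\}$ satisfies*
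$$\operatorname{vol}B\ \ge\ \kappa_d\,r^d\,(n+1)^{-2}P^{-d}\prod_{l<n}\big(2\Phi(A_l)\big)^{-1}.$$

*Proof.* Write $y_j=(s_j,c_j,u_j)$, and let $\Delta$ denote the difference between two orbits.

*Cones.* Use (4) and the mean value inequality. If $|\Delta y_l|=|\Delta u_l|$, then
$$|\Delta y_{l+1}|=|\Delta u_{l+1}|\ge\tfrac12m(A_l^+)|\Delta y_l|.$$
Symmetrically, if $|\Delta y_{l+1}|=|\Delta s_{l+1}|$, then
$$|\Delta y_l|=|\Delta s_l|\ge|\Delta y_{l+1}|/(2\|A_l^-\|).$$
Considering which component of $\Delta y_j$ is largest, we get
$$|\Delta y_j|\le\max\{P|\Delta s_0|,\ |\Delta c_j|,\ P|\Delta u_n|\}. \tag{5}$$

*Slices.* By (5), the map $\Psi_j(y)=(s_0,c_j,u_n)$ satisfies $|\Delta\Psi_j|\ge\mathrm{const}\cdot|\Delta y|$. It is therefore injective, with invertible derivative and with open and closed image. So it is a diffeomorphism of $\mathbb R^d$.

If $d_c=0$, then $B$ contains the $\Psi_0$-preimage of $\{|s|,|u|\le r/P\}$. Since $|\det D\Psi_0|\le\prod_l2\Phi(A_l)$, we are done.

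Now let $d_c=2$. Each $c_j$ maps the surface $S_{s,u}=\{s_0=s,\ u_n=u\}$ diffeomorphically onto $\mathbb R^2$.

*A base point in each slice.* Let $|s|,|u|\le r/P$. Put $q=\Psi_n^{-1}(s,0,0)$. At time $n$, its orbit differs from the zero orbit only in the $s$-component. The cone property gives $|q_j|\le P|s|\le r$ for all $j$.

Put $p=\Psi_0^{-1}(s,c_0(q),u)\in S_{s,u}$. At time 0, it differs from $q$ only in the $u$-component. Hence $|p_j-q_j|\le P|u|\le r$ for all $j$.

Apply Lemma 1 on $S_{s,u}$ to the maps $c_j-c_j(p)$. By (5), points of the set appearing there satisfy $|y_j|\le(2+\sqrt2)r$, so they lie in $B$. Integrating over $(s,u)$ in the coordinates $\Psi_0$ gives
$$\sum_{i\le j}\sum_{a,b}\int_B|\Omega_{ijab}|\ge\kappa_d'\,r^dP^{-d},\qquad \Omega_{ijab}=ds_0\wedge dc_i^a\wedge dc_j^b\wedge du_n. \tag{6}$$
Here $ds$ and $du$ are the volume forms of the two outer factors.

*The Jacobians.* With $G_{i,j}=G_{j-1}\cdots G_i$, we have
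$$\Omega_{ijab}=ds\wedge G_{0,i}^*\Big(dc^a\wedge G_{i,j}^*\big(dc^b\wedge G_{j,n}^*du\big)\Big).$$
Wedging with a coordinate form does not increase the Euclidean norm of a form. Pulling back by $G_l$ multiplies the norm by at most $\Phi(DG_l)\le2\Phi(A_l)$. Each $G_l$ occurs exactly once, so $|\Omega_{ijab}|\le\prod_l2\Phi(A_l)$. Insert this in (6). ∎

### Proof of Theorem A

If $\dim E^c=1$, merge $E^c$ with $E^-$ or $E^+$ according to the sign of its exponent. So we may assume $\dim E^c\in\{0,2\}$.

Fix a large $N$ and put $g=f^N$. For $x\in\operatorname{supp}\mu$, use a bump function to interpolate between $\phi_{g^{l+1}x}^{-1}\,g\,\phi_{g^lx}$ and its linear part $A_l$. By the chart property, this gives maps $G_l$ as in Lemma 2. They agree with the original maps on a ball whose radius is independent of $x$ and $l$.

For $r$ small in terms of $N$ and $\delta$, we have $\phi_x(B)\subset B_{nN}(x,\delta)$. Therefore
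$$\log\mathrm{Leb}\,B_{nN}(x,\delta)\ge-\sum_{l<n}\big(\psi_N(g^lx)+C\big)-O(\log n),$$
where $C$ does not depend on $N$, and
$$\psi_N=\log\Phi(Df^N)+d\log\max\{1,\|Df^N|E^-\|,m(Df^N|E^+)^{-1}\}.$$

So the left side of (2) is at least $-(\psi_N^*(x)+C)/N$, where $\psi_N^*$ is the Birkhoff limit of $\psi_N$ under $g$. The sign conditions give $\psi_N/N\to\chi^+(\mu)$ in $L^1(\mu)$. Hence $\psi_N^*/N\to\chi^+(\mu)$ in $L^1$, and almost everywhere along a subsequence. This proves (2).

Now fix a neighbourhood $U$ of $\mu$ and $\varepsilon>0$. There is a neighbourhood $U'$ of $\mu$ such that, for small $\delta$, the condition $\sigma_n(x)\in U'$ implies $B_n(x,\delta)\subset\{\sigma_n\in U\}$. By (2) and ergodicity, there are $n_0$ and a set $X$ with $\mu(X)>1/2$ such that
$$\sigma_n(x)\in U',\qquad \mathrm{Leb}\,B_n(x,\delta)\ge e^{-n(\chi^+(\mu)+\varepsilon)}\qquad(x\in X,\ n\ge n_0).$$

Katok's entropy formula [K, Theorem 1.1] says that, for small $\delta$ and large $n$, at least $e^{n(h(\mu)-\varepsilon)}$ balls $B_n(\cdot,2\delta)$ are needed to cover any set of measure $1/2$. A maximal $(n,2\delta)$-separated subset of $X$ therefore has at least that many points. Their balls $B_n(\cdot,\delta)$ are disjoint. Thus
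$$\mathrm{Leb}\{\sigma_n\in U\}\ge e^{n(h(\mu)-\chi^+(\mu)-2\varepsilon)}$$
for all large $n$. ∎

### Proof of Corollary 1

Cases 1 and 2 are instances of case 3. For an ergodic component $\nu$, let $E^c$ be the first $E_i$ carrying a positive exponent. If there is none, let $E^c=0$, placed just before $E^u$. The earlier bundles have exponents $\le0$, and the later ones have positive exponents. Theorem A gives $\underline a(\nu)\ge h(\nu)-\chi^+(\nu)$, which is $0$ for almost every $\nu$. ∎

### Proof of Corollary 2

Build the maps $G_l$ along an arbitrary orbit, with $N=1$. Apply Lemma 1 to $c_j=G_{0,j}$. For every $\delta>0$ we get $\kappa>0$, independent of $x$ and $n$, with
$$\sum_{i\le j\le n}\int_{B_n(x,\delta)}|\det Df^i(y)|\;\|Df^{j-i}(f^iy)\|\,d\mathrm{Leb}(y)\ge\kappa .$$
Sum over the points $x$ of an $(n,2\delta)$-separated set, and substitute $z=f^iy$. The set then has at most $\kappa^{-1}(n+1)\sum_{k\le n}\int\|Df^k\|\,d\mathrm{Leb}$ points. ∎

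## 4. The upper bound and Theorem B

The next proposition localizes the upper bound of [CCE2]. It also refines that bound, using the counting argument behind Ruelle's inequality.

**Proposition 3.** *Let $\Lambda$ be $M$ or a chain-recurrence class, with a dominated splitting $E\oplus F$. Every invariant $\mu$ on $\Lambda$, with ergodic components $\mu_x$, satisfies*
$$\overline a(\mu)\le\int\Big(\min\{h(\mu_x),\chi_F^+(\mu_x)\}-\chi_F(\mu_x)\Big)\,d\mu(x).$$

*Proof.* We may assume $F\neq0$. Fix a large $N$, put $g=f^N$, and take $\delta$ small in terms of $N$. Constants written $C$ or $C_0$ do not depend on $N$ or $\delta$.

*Step 1: cells.* Take a maximal $\delta$-separated set. Around its points choose balls with radii in $(\delta,2\delta)$ and $\mu$-null boundaries. Removing from each ball the earlier ones gives a partition $\mathcal Q$. A set of diameter $C\delta$ meets a bounded number of cells.

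Let $V$ be the open $\delta$-neighbourhood of $\Lambda$. We use only cells $Q$ that meet $V$. For each, choose $x_Q\in\Lambda$ within $\delta$ of $Q$, and put
$$J(Q)=\tfrac12\,\big|\det Dg|F(x_Q)\big|,\qquad R(Q)=C_0\,\Phi\big(Dg|F(x_Q)\big),$$
where $C_0\ge1$ is large.

In the chart $\phi_{x_{Q_0}}$, slice a cell $Q_0$ by planes parallel to the $F$-factor, and fix a slice $D$. Let $D[Q_0\dots Q_j]$ be the set of $y\in D$ with $g^iy\in Q_i$ for $i\le j$. Call the word *admissible* if this set is nonempty. We claim:

- (i) $\operatorname{vol}_D D[Q_0\dots Q_j]\le C\prod_{i<j}J(Q_i)^{-1}$;
- (ii) an admissible word ending in $Q_j$ has at most $R(Q_j)$ admissible one-letter extensions.

Read the orbits in the charts at the points $x_{Q_i}$. By the chart property, each step has derivative close to some $\mathrm{diag}(A^E,A^F)$. By (4), differences of points of $D[Q_0\dots Q_j]$ stay in the cone $|v^E|\le|v^F|$, and so do tangent vectors to $D$ at these points. So the $F$-coordinate at time $j$ is injective on this set, has bounded image, and has Jacobian at least $\prod_{i<j}J(Q_i)$. This proves (i).

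Two points $y,y'\in g^jD[Q_0\dots Q_j]$ with $F$-coordinates $u,u'$ satisfy
$$d(gy,gy')\le C\big(|A^F(u-u')|+\delta\big).$$
The image under $A^F$ of a ball of radius $C\delta$ is covered by $C\Phi(A^F)$ balls of radius $\delta$. This proves (ii).

*Step 2: an exponential moment.* Fix $\ell$ and put $T=N\ell$. For a word $W$ of length $\ell$, let $J(W)$ and $R(W)$ be the products over its letters. Let $\mu[W]$ be the measure of its $g$-cylinder, and set
$$w(W)=\min\{-\log\mu[W],\ \log R(W)\}.$$

By (ii), summing over the last letter first, the sum of $1/R(W)$ over the admissible $\ell$-letter extensions of any word is at most $\max_QR(Q)$. So the corresponding sum of $e^{-w(W)}$ is at most $b:=1+\max_QR(Q)$. The same bound holds for the first block.

Put $\varphi(y)=w(W)-\log J(W)$ when the first $\ell$ cells visited by $y$ under $g$ form such a word $W$. Put $\varphi(y)=0$ otherwise. Let $Y_p=\bigcap_{j<pT}f^{-j}V$. By (i) and Fubini,
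$$\int_{Y_p}\exp\Big(-\sum_{i<p}\varphi\circ f^{iT}\Big)\,d\mathrm{Leb}\le C'b^p, \tag{7}$$
with $C'$ independent of $p$.

*Step 3: localization.* There is an open $V'\supset\Lambda$ such that every orbit segment with both ends in $V'$ lies in $V$. This is trivial if $\Lambda=M$. Otherwise its failure would give, in the limit, a point outside $V$ that is chain-equivalent to $\Lambda$.

Fix a small $\varepsilon>0$. The function $\varphi$ is bounded and $\mu$-a.e. continuous. So $\mu$ has a neighbourhood $U$ whose members $\nu$ satisfy
$$\nu(V')>1-\varepsilon,\qquad \int\varphi\,d\nu<\int\varphi\,d\mu+1.$$
If $\sigma_n(y)\in U$, then $f^jy\in V$ for $\varepsilon n+1\le j\le(1-\varepsilon)n-2$.

Let $n$ be large, $t_0=\lceil\varepsilon n\rceil+1$ and $p=\lfloor(1-3\varepsilon)n/T\rfloor$. Then $f^ty\in Y_p$ for all $t\in[t_0,t_0+T)$. By averaging, one such $t$ satisfies
$$\sum_{i<p}\varphi(f^{t+iT}y)\le\frac nT\Big(\int\varphi\,d\mu+1+4\varepsilon\|\varphi\|_\infty\Big).$$
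Apply Markov's inequality to (7), and note that $f^t$ distorts volume by at most $e^{Ct}$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives
$$\overline a(\mu)\le\frac1T\Big(\int\varphi\,d\mu+1+\log b\Big).$$

*Step 4: limits.* Write $W(y)$ for the word of $y\in\Lambda$. The quantity $-\frac1T\log\mu[W(y)]$ is at most the normalized information of $\bigvee_{j<T}f^{-j}\mathcal Q$ at $y$. By the Shannon–McMillan–Breiman theorem, the latter converges in $L^1$, as $\ell\to\infty$, to a function bounded by $h(\mu_y)$.

For $y\in Q\cap\Lambda$, the numbers $\log J(Q)$ and $\log R(Q)$ differ by at most $C$ from $\log|\det Dg|F(y)|$ and $\log\Phi(Dg|F(y))$. Hence
$$\frac1T\int\log J(W(y))\,d\mu\ge\int\chi_F(\mu_y)\,d\mu-\frac CN .$$
Also $\frac1T\log R(W(y))\to\chi_F^+(\mu_y)$ in $L^1$ as $N\to\infty$, uniformly in $\ell$. Let $\ell\to\infty$ and then $N\to\infty$. ∎

### Proof of Theorem B

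(a) An ergodic $\mu$ is supported in one class. Let $F$ be the sum of the bundles on which its exponents are nonnegative. Proposition 3 gives $\overline a(\mu)\le h(\mu)-\chi^+(\mu)$. Theorem A gives the matching lower bound.

(b) Apply (a) to the ergodic components.

(c) Put $F_i=E_{i+1}\oplus\dots\oplus E_k\oplus E^u$ for $0\le i\le k$. Let $i$ be the least index such that almost every component $\nu$ has only nonnegative exponents on $F_i$. The index $k$ has this property, so $i$ exists.

For $F=F_i$, the integrand in Proposition 3 is $\min\{h(\nu)-\chi_{F_i}(\nu),0\}$. Since $\overline a(\mu)=0$, we get $h(\nu)\ge\chi_{F_i}(\nu)$ for almost every $\nu$.

If $i=0$, then $\chi_{F_i}(\nu)=\chi^+(\nu)$ for almost every $\nu$. If $i>0$, minimality gives a positive-measure set of $\nu$ with a negative exponent on $E_i$. For these, domination gives $\chi_{F_i}(\nu)=\chi^+(\nu)$. In both cases Ruelle's inequality yields Pesin's formula.

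Finally, for Lebesgue-a.e. $x$, all limit points of $\sigma_n(x)$ are weak pseudo-physical [CCE, Theorem 1, valid for continuous maps]. They are supported in the $\omega$-limit set of $x$, which lies in one class. With (a), this gives existence. ∎

## 5. Proof of Theorem C(a)

Let $f$ have a homoclinic tangency at a hyperbolic periodic orbit of period $\tau$, with orbit measure $\mu$. We make the standard $C^1$-small perturbations. First linearize $f$ near the periodic orbit. Then restore the tangency by a small local correction. Finally linearize near the finitely many points of the tangent orbit that lie outside the linear region.

In a chart, $f^\tau$ is now $A=A_s\oplus A_u$, where $A_s$ and $A_u^{-1}$ are contractions. There are small $q\in E^u$, $q'\in E^s$ and an integer $t$ with $f^t(q+w)=q'+\Gamma w$ for small $w$. Here $\Gamma$ is linear, and the tangency means that $E^u+\Gamma^{-1}E^s\ne\mathbb R^d$.

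Let $B^s,B^u$ be small balls about the origin, and put
$$X_n=A_s^nB^s\times B^u,\qquad Y_n=\Gamma^{-1}(B^s\times A_u^{-n}B^u).$$
For $w\in X_n\cap Y_n$, consider the orbit segment of length $2n\tau+t$ starting at $A^{-n}(q+w)$. It spends only a bounded time outside any given neighbourhood of the periodic orbit. So its empirical measure tends to $\mu$, uniformly in $w$.

Centrally symmetric convex bodies satisfy
$$\operatorname{vol}(X\cap Y)\,\operatorname{vol}(X+Y)\ge\operatorname{vol}X\,\operatorname{vol}Y.$$
Indeed, $z\mapsto\operatorname{vol}(X\cap(Y+z))$ has integral $\operatorname{vol}X\operatorname{vol}Y$, is supported on $X+Y$, and is maximal at $0$ by Brunn–Minkowski.

The sets $X_n+Y_n$ are uniformly bounded and exponentially close to a proper subspace. So their volume is $O(e^{-\kappa n})$ for some $\kappa>0$. The starting points above therefore have volume at least a constant times
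$$|\det A|^{-n}\,|\det A_s|^n\,|\det A_u|^{-n}\,e^{\kappa n}=|\det A_u|^{-2n}e^{\kappa n}.$$
Hence $\overline a(\mu)\ge-\chi^+(\mu)+\kappa/(2\tau)$, which contradicts (1). The second assertion follows from Theorem B and [CSY]. ∎

## 6. Proof of Theorem C(b)

We add a nonnegative nonlinear term to a Schrödinger cocycle at the edge of its spectrum. Pairing an orbit with a positive test sequence will show that every orbit following $\mu$ passes exponentially close to $\operatorname{supp}\mu$. This holds in the neutral direction too, which costs extra volume.

### 6.1 Test sequences

Fix an irrational $\alpha$, and consider the almost Mathieu operators
$$(H_\omega\psi)_j=\psi_{j+1}+\psi_{j-1}+4\cos\big(2\pi(\omega+j\alpha)\big)\psi_j .$$
Let $L(e)$ be the Lyapunov exponent, over the rotation by $\alpha$, of the cocycle
$$\begin{pmatrix}e-4\cos2\pi\omega&-1\\1&0\end{pmatrix}.$$
We use four classical facts (see [D]).

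- The spectrum of $H_\omega$ does not depend on $\omega$. Call its maximum $e_0$.
- $L:=L(e_0)\ge\log2$ (Herman's bound).
- $L(e)\ge L$ for $e\ge e_0$ (by the Thouless formula).
- The cocycle is uniformly hyperbolic for $e>e_0$ (Johnson's theorem).

Put $\gamma=9L/10$. The next lemma is a positive version of the Mañé–Bochi exchange of unstable and stable directions [Bo].

**Lemma 4.** *For every $\eta>0$ there is $C(\eta)$ such that, for every $\omega$, some sequence $\psi$ satisfies*
$$\psi_0=1,\qquad0\le\psi_j\le C(\eta)e^{-\gamma|j|},\qquad\big|((H_\omega-e_0)\psi)_j\big|\le\eta\psi_j\qquad(j\in\mathbb Z).$$

*Proof.* By compactness of the circle, there is $\ell$ such that every $\omega$ admits a unit vector $v$ supported in $[-\ell,\ell]$ with $\langle H_\omega v,v\rangle>e_0-\eta/2$. So the top $e$ of the spectrum of $H_\omega+\eta\mathbf 1_{[-\ell,\ell]}$ lies in $I=[e_0+\eta/2,\,e_0+\eta]$.

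Finite-rank perturbations preserve the essential spectrum, so $e$ is an eigenvalue. Taking absolute values does not decrease the quadratic form, so there is a unit eigenvector $\psi\ge0$. It satisfies
$$(H_\omega-e_0)\psi=(e-e_0-\eta\mathbf 1_{[-\ell,\ell]})\psi ,$$
which gives the last inequality.

Since $\psi\in\ell^2$, the vector $(\psi_j,\psi_{j-1})$ lies in the stable direction of the cocycle at energy $e$ for $j>\ell$. It lies in the unstable direction for $j<-\ell$. These directions depend continuously on $(e,\omega)\in I\times S^1$. By unique ergodicity, the decay rates along them converge uniformly to $L(e)>\gamma$. Thus $\psi_j\le Ce^{-\gamma|j|}$, with $C$ depending only on $\eta$.

Since $\|\psi\|=1$, some $\psi_j$ with bounded $|j|$ is bounded below. The eigenvalue equation and $\psi\ge0$ give $\psi_{j\pm1}\le C\psi_j$. So $\psi_0$ is bounded below in terms of $\eta$. Divide by $\psi_0$. ∎

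Choose $\eta_n\downarrow0$ so slowly that $\eta_n\ge1/n$ and $C(\eta_n)\le n$ for large $n$. Then choose a nondecreasing function $\beta_0:[0,\infty)\to[0,1/64]$ with $\beta_0(0+)=0$ and $\beta_0(e^{-\gamma n})\ge2\eta_n$ for large $n$. Treating the cases $s\ge e^{-\gamma n}$ and $s<e^{-\gamma n}$ separately, we get, for large $n$,
$$s\beta_0(s)-\eta_ns\ge\eta_n(s-2e^{-\gamma n})\qquad(s\ge0). \tag{8}$$

### 6.2 The diffeomorphism

Let $D$ be Denjoy's $C^1$ circle diffeomorphism with rotation number $\alpha$ [KH, §12.2]. We build it with gap lengths proportional to $(|j|+10)^{-2}$, $j\in\mathbb Z$, of total length 1. Then $D'=1$ on its minimal Cantor set $K$. Summing over the gaps gives
$$\mathrm{Leb}\{\theta:\operatorname{dist}(\theta,K)\le s\}\le Cs^{1/2}. \tag{9}$$

Let $\omega(\theta)$ be the semiconjugacy from $D$ to the rotation. Define the continuous function $V(\theta)=e_0-4\cos2\pi\omega(\theta)$.

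On $S^1\times\mathbb R^2$ use coordinates $(\theta,x,y)$. Put $r=\sqrt{x^2+y^2}$ and $Z=K\times\{0\}$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, with $|\zeta'|\le2$.

*A $C^1$ substitute for $V(\theta)x$.* Take a smooth $V_0$ with $|V-V_0|\le1/64$. Take $r_0\in(0,1)$ such that $|V(\theta+s)-V(\theta)|\le1/64$ for $|s|\le2r_0$. Set
$$W=\zeta(r/r_0)\int_\theta^{\theta+x}V(s)\,ds+\big(1-\zeta(r/r_0)\big)V_0(\theta)\,x .$$
Then $W$ is $C^1$, $|\partial_yW|\le1/8$, and $dW=V\,dx$ on $Z$. Moreover $|W-Vx|\le r\beta_1(r)$ for a nondecreasing function $\beta_1\le1/64$ with $\beta_1(0+)=0$.

*A distance to $Z$.* Let $t(\theta)=0$ on $K$, and $t(\theta)=(\theta-\theta_-)(\theta_+-\theta)/(\theta_+-\theta_-)$ on each gap $(\theta_-,\theta_+)$. Then $t$ is 1-Lipschitz, $t^2$ is $C^1$, and $\frac12\operatorname{dist}(\cdot,K)\le t\le\operatorname{dist}(\cdot,K)$. Put
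$$\varrho=\sqrt{r^2+\zeta(r)\,t(\theta)^2}.$$
This function is Lipschitz, vanishes exactly on $Z$, and is $C^1$ off $Z$ with $|\partial_y\varrho|\le2$. By (9),
$$\operatorname{vol}\{\varrho\le s\}\le Cs^{5/2}\qquad\text{for small }s. \tag{10}$$

*The nonlinear term.* Let $b_1$ be the least concave majorant of $\max\{\beta_0(s)+\beta_1(s),\ \min(s,1/16)\}$, and put $b(s)=\int_1^2b_1(\lambda s)\,d\lambda$. Then $b$ is concave, nondecreasing, and $C^1$ on $(0,\infty)$. It satisfies $b\ge\beta_0+\beta_1$ and $b(0+)=0$, and it equals $1/16$ for $s\ge1/16$. By concavity, $0\le(sb(s))'\le2b(s)$.

Define $G=W+\varrho\,b(\varrho)$. This function is $C^1$ and satisfies $|\partial_yG|\le3/8$. On $Z$ we have $G=0$ and $dG=V\,dx$. Since $r\le\varrho$,
$$G-V(\theta)x\ge\varrho\,\beta_0(\varrho)\qquad\text{everywhere}. \tag{11}$$

Now set
$$f(\theta,x,y)=\big(D\theta,\ G(\theta,x,y)-y,\ x\big).$$
Since $|\partial_yG|\le3/8$, this is a $C^1$ diffeomorphism of $S^1\times\mathbb R^2$. Both $f$ and $f^{-1}$ change $1+r$ by at most a bounded factor.

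*Compactification.* For $r\ge2$ we have $G=V_0(\theta)x+r/16$. So for large $r$ the fibre map equals a positively homogeneous diffeomorphism $F_\theta$ of $\mathbb R^2\setminus\{0\}$. In the coordinates $z=1/r$ and $v=(x,y)/r$, it reads
$$(z,v)\mapsto\big(z/|F_\theta v|,\ F_\theta v/|F_\theta v|\big).$$
This formula extends across $z=0$ and commutes with $z\mapsto-z$. Gluing two copies of $S^1\times\mathbb R^2$ along $z=0$ therefore gives a $C^1$ diffeomorphism of $S^1\times S^2$. Each copy is invariant. Choose a metric that is Euclidean near $Z$.

Let $\mu$ be the unique invariant probability on $Z$, in the first copy. It has entropy zero. On $Z$, the derivative $Df$ is the direct sum of $1$ and the cocycle at energy $e_0$. So the exponents of $\mu$ are $L,0,-L$, and $\det Df=1$ on $Z$.

### 6.3 The volume estimate

Let $(\theta_j,x_j,y_j)$ be an orbit in the first copy. Let $\varrho_j$ be the values of $\varrho$ along it, and put $\omega=\omega(\theta_0)$. Since $y_j=x_{j-1}$, inequality (11) reads
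$$((H_\omega-e_0)x)_j=x_{j+1}+x_{j-1}-V(\theta_j)x_j\ge\varrho_j\beta_0(\varrho_j).$$

Let $n$ be large, take $\psi$ from Lemma 4 with $\eta=\eta_n$, and put $X=\max_{|j|\le n+1}|x_j|$. Multiply by $\psi_j$ and sum by parts over $|j|\le n$. There are four boundary terms, each at most $ne^{-\gamma n}X$ in absolute value. Therefore
$$\sum_{|j|\le n}\psi_j\,\varrho_j\beta_0(\varrho_j)\le\eta_n\sum_{|j|\le n}\psi_j|x_j|+4ne^{-\gamma n}X .$$
Use $|x_j|\le\varrho_j$ and (8). Since $\psi_0=1$, $\sum\psi_j\le Cn$ and $\eta_n\ge1/n$, we obtain
$$\varrho_0\le Cn^2e^{-\gamma n}(1+X). \tag{12}$$

Fix a small $\varepsilon>0$. Choose a neighbourhood $U$ of $\mu$ whose members $\nu$ give mass more than $1-\varepsilon$ to $\{r<1\}$ in the first copy, and satisfy $\int\big|\log|\det Df|\big|\,d\nu<\varepsilon$.

Suppose $\sigma_T(p)\in U$, with $T$ large. Then $p$ lies in the first copy. Every time in $[0,T)$ is within $\varepsilon T+1$ of a visit to $\{r<1\}$. So $r\le e^{C\varepsilon T}$ along the whole segment.

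Put $n=\lfloor T/2\rfloor-2$ and apply (12) to the orbit of $f^{n+1}p$. For large $T$,
$$\varrho(f^{n+1}p)\le\exp(-\gamma T/2+C\varepsilon T).$$
Also $|\det Df^{n+1}(p)|\ge e^{-\varepsilon T}$. By (10),
$$\mathrm{Leb}\{\sigma_T\in U\}\le C\exp\big(-\tfrac54\gamma T+C\varepsilon T\big),$$
with $C$ independent of $\varepsilon$. Letting $T\to\infty$ and then $\varepsilon\to0$ gives
$$\overline a(\mu)\le-\tfrac54\gamma=-\tfrac98L<-L=h(\mu)-\chi^+(\mu).\qquad∎$$
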